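\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf Symmetry-breaking bifurcations in the Lucas--Rossi-Hansberg model of a circular city}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The circular city of Lucas and Rossi-Hansberg is shown to have equilibria that are not rotationally symmetric. This holds for all admissible Cobb--Douglas exponents, provided the city is large compared with the range of the production externality. As the commuting cost increases, equilibria whose business district has $k$ lobes bifurcate from the monocentric equilibrium, for a range of $k$ that grows like the square root of the radius of the city. They exist on open intervals of commuting costs, so equilibrium is not unique, even up to rotations. The equilibrium equations are not twice differentiable at the monocentric state, and the direction of each bifurcation is decided by the commuting routes that meet near the centre.
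\end{abstract}

\section{Introduction}

We construct non-radial equilibria for the model of urban land use of Lucas and Rossi-Hansberg \cite{LRH}. The city is the disc $D=\{x\in\R^2:|x|\le S\}$, and productivity at $x$ is generated by the employment around $x$:
\begin{equation}\label{eq:z}
 z(x)=\delta\int_D \e^{-\delta|x-y|}\,\theta(y)\,n(y)\diff y .
\end{equation}
Here $\theta\in[0,1]$ is the fraction of land used by firms, $n$ is employment per unit of business land, and $1/\delta$ is the range of the externality. A unit of business land produces $\bar A z^\gamma n^\alpha$. At the wage $w$, firms choose $n$ and bid for land the rent $q$ given by
\begin{equation}\label{eq:firms}
 n=\Big(\frac{\alpha \bar A z^\gamma}{w}\Big)^{\frac1{1-\alpha}},\qquad q=\frac{1-\alpha}{\alpha}\,wn .
\end{equation}
Households have Cobb--Douglas utility, with exponent $\beta$ on goods and $1-\beta$ on land, and must reach a given utility level $\bar u$. Where their income is $w$, their bid rent $Q$ and their number $n_{\rm res}$ per unit of residential land are
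\begin{equation}\label{eq:households}
 Q=\Big(\frac{\beta^\beta(1-\beta)^{1-\beta}\,w}{\bar u}\Big)^{\frac1{1-\beta}},\qquad n_{\rm res}=\frac{Q}{(1-\beta)w}.
\end{equation}
A household that lives at $y$ and works at $x$ delivers $\e^{-\kappa|x-y|}$ units of labour, where $\kappa>0$ is the commuting cost.

An \emph{equilibrium} consists of positive continuous functions $z,w$ and a measurable function $\theta:D\to[0,1]$ that satisfy \eqref{eq:z}--\eqref{eq:households} and the following conditions.
\begin{itemize}
\item[(E1)] Land goes to the highest bidder: $\theta=1$ a.e.\ on $\{q>Q\}$ and $\theta=0$ a.e.\ on $\{q<Q\}$.
\item[(E2)] Nobody gains by changing jobs: $w(y)\ge \e^{-\kappa|x-y|}w(x)$ for all $x,y\in D$.
\item[(E3)] The labour market clears: there is a measure $\Pi\ge0$ on the pairs $(x,y)$ with equality in (E2) such that the $y$-marginal of $\Pi$ is $(1-\theta)n_{\rm res}\diff y$ and the $x$-marginal of $\e^{-\kappa|x-y|}\Pi$ is $\theta n\diff x$.
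\end{itemize}

Lucas and Rossi-Hansberg \cite{LRH} restrict attention to allocations that depend only on $|x|$. They prove that a symmetric equilibrium exists, and compute examples. Carlier and Ekeland \cite{CE} use optimal transport to prove existence in a city of arbitrary shape, without imposing symmetry. On a disc, an existence theorem of this kind may just return the symmetric equilibrium. These results leave open whether the restriction in \cite{LRH} loses anything: \emph{is every equilibrium of the circular city symmetric?} To our knowledge, no non-radial equilibrium of this model has been constructed before.

Related models point in both directions. Fujita and Ogawa \cite{FO} find multiple equilibria on a line, with fixed land and labour requirements. In Beckmann's model of social interactions, which has one type of agent and no commuting, there are multiple equilibria on a circumference \cite{MP}. In the plane, however, displacement convexity makes its equilibrium unique and symmetric \cite{BMS}.

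We answer the question in the negative, for all admissible exponents $\alpha,\beta,\gamma$ and all large $\delta S$. For small $\kappa$ there is a \emph{monocentric} equilibrium: a central disc of firms, surrounded by housing. Main Theorem \ref{thm:main} shows that equilibria with $k$-fold symmetry branch off from it at commuting costs $\kappa_k$ of order $k^2/(\delta S^2)$. To leading order, the bifurcation condition is
\begin{equation}\label{eq:heuristic}
 \Lambda_0\Big(1-\frac{1}{(1-b_0)k^2}\Big)=\tau\,(k^2-1).
\end{equation}
Here $b_0$ is the limiting relative radius of the business district, $\Lambda_0$ is of order $\kappa S$, and $\tau$ is of order $1/(\delta S)$. The externality acts on the business district like a surface tension $\tau$. The left-hand side is the gain of the firms in a protruding lobe, which are closer to their workers and pay lower wages.

We reduce the problem to a self-consistency equation, linearise it along an implicitly defined symmetric branch, and diagonalise in Fourier modes. This scheme is standard; see \cite{CGPS,CRS} for mean-field equations, \cite{ATI} for spatial economics and \cite{Frank} for the shapes of liquid drops. Two features of the city require more. First, $\log w$ is a Kantorovich potential for Monge's transport problem, and in the monocentric equilibrium its graph is a cone. We therefore take the commuting routes themselves as unknowns. Coordinates along transport rays are classical \cite{EG}, and were used in \cite{PR} for an energy that combines perimeter with Monge's cost. Second, a perturbation opens the tip of the cone into a small ridge, where routes from different directions meet. This produces a quadratic term that is not even, so the equations are not twice differentiable and the usual formulas for the direction of a Crandall--Rabinowitz branch \cite{CR} do not apply. We compute this term and show that it has a sign. This is what gives existence on whole intervals of $\kappa$.

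Section \ref{sec:prelim} introduces the reduced system and the ray coordinates, and states the main theorem. Section \ref{sec:bif} contains the proof, and Section \ref{sec:persp} lists what remains open. One limit is computed in the appendix.

\section{Preliminaries and main result}\label{sec:prelim}

\subsection{Characterisation of the equilibria}

Rescaling space replaces $(S,\delta,\kappa)$ by $(1,\delta S,\kappa S)$ and multiplies the right-hand side of \eqref{eq:z} by a constant, which will play no role. So we take $S=1$, except in the statement of the main theorem. Set
\[
 p=\frac{\gamma}{1-\alpha},\quad A=\frac{\alpha}{1-\alpha},\quad B=\frac1{1-\beta},\quad \lambda=(A+1)\kappa,\quad K(x)=\frac{\delta^2}{2\pi}\e^{-\delta|x|}.
\]
The kernel $K$ has integral one on $\R^2$.

\begin{hyp}\label{as:1}
We have $\alpha,\beta\in(0,1)$, $\bar A,\bar u>0$ and $0<\gamma<1-\alpha$. In particular $0<p<1$.
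\end{hyp}

\begin{lemma}\label{lm:reduction}
Let $z>0$ be continuous and $u$ be $1$-Lipschitz on $D$, and let $\Omega\subset D$ be measurable. Let $q$ and $Q$ be positive constant multiples of $z^p\e^{A\kappa u}$ and $\e^{-B\kappa u}$ respectively. Suppose that
\begin{itemize}
\item[\rm(R1)] $z=K\ast(\one_\Omega z^p\e^{\lambda u})$ on $D$;
\item[\rm(R2)] $q\ge Q$ a.e.\ in $\Omega$, and $q\le Q$ a.e.\ in $D\setminus\Omega$;
\item[\rm(R3)] there is a measure $\tilde\Pi\ge0$ on $\{(x,y):u(y)-u(x)=|x-y|\}$ with marginals $A\one_\Omega q\diff x$ and $B\one_{D\setminus\Omega}Q\diff y$.
\end{itemize}
Then $(z_0z,\ w_0\e^{-\kappa u},\ \one_\Omega)$ is an equilibrium for suitable constants $z_0,w_0>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:firms} and (R1), equation \eqref{eq:z} holds when $z_0^{1-p}w_0^{A+1}$ takes a prescribed positive value. The two bid rents equal $Cq$ and $CQ$, with the same constant $C$, when $z_0^pw_0^{-(A+B)}$ takes a prescribed positive value. This is a linear system for $(\log z_0,\log w_0)$ with determinant $-(1-p)(A+B)-p(A+1)\ne0$. Now (R2) gives (E1), and the Lipschitz bound gives (E2). Since $wn=ACq$ and $wn_{\rm res}=BCQ$, the measure $\Pi=C\tilde\Pi/w(y)$ satisfies (E3).
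\end{proof}

\subsection{Commuting rays}

Let $\T=\R/2\pi\mathbb Z$, $e_\varphi=(\cos\varphi,\sin\varphi)$ and $e_\varphi^\perp=(-\sin\varphi,\cos\varphi)$. Norms without subscripts are supremum norms. Given $h\in C^2(\T)$, put
\begin{equation}\label{eq:rays}
 \rho=h+h'',\qquad u(x)=\max_{\varphi\in\T}\big(x\cdot e_\varphi-h(\varphi)\big),\qquad X(t,\varphi)=(t+h(\varphi))\,e_\varphi+h'(\varphi)\,e_\varphi^\perp .
\end{equation}
The function $u$ is $1$-Lipschitz, and $u(x)=|x|$ when $h=0$. For $0<|\psi|\le\pi$ define
\[
 \rho_\psi(\varphi)=\frac1{1-\cos\psi}\int_0^\psi\sin(\psi-s)\,\rho(\varphi+s)\diff s,\qquad \rho_0=\rho .
\]
This is a weighted average of $\rho$ between $\varphi$ and $\varphi+\psi$, and it is continuous in $(\psi,\varphi)$. Let
\[
 t_0=\max_{|\psi|\le\pi}(-\rho_\psi),\qquad d[\rho]=t_0+\rho=\max_{|\psi|\le\pi}(\rho-\rho_\psi)\ \ge0 .
\]
The map $d:C(\T)\to C(\T)$ is $2$-Lipschitz and positively homogeneous of degree one. It commutes with rotations and reflections.

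\begin{lemma}\label{lm:rays}
The map $X$ is injective on $\{t>t_0(\varphi)\}$, with Jacobian $t+\rho>0$, and the image of this set has full measure in $\R^2$. At a point $x=X(t,\varphi)$ of the image, $\varphi$ is the only maximiser in \eqref{eq:rays}, $u(x)=t$ and $\nabla u(x)=e_\varphi$.
\end{lemma}

\begin{proof}
We have $\partial_tX=e_\varphi$ and $\partial_\varphi X=(t+\rho)e_\varphi^\perp$. Variation of constants in $h''+h=\rho$ gives
\[
 X(t,\varphi)\cdot e_{\varphi+\psi}-h(\varphi+\psi)=t-(1-\cos\psi)\big(t+\rho_\psi(\varphi)\big).
\]
For $t>t_0(\varphi)$ the right-hand side is maximal only at $\psi=0$. This proves injectivity and the statements on $u$. Conversely, let $\varphi$ be a maximiser for an arbitrary $x$. Then $x\cdot e_\varphi^\perp=h'(\varphi)$, so $x=X(u(x),\varphi)$, and the identity forces $u(x)\ge t_0(\varphi)$. The graph of $t_0$ is a null set, and so is its image under the $C^1$ map $X$.
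\end{proof}

Thus $d[\rho]$ is the distance from the focal point $t=-\rho$ of a ray to the point $t=t_0$ where the ray ends. The next lemma will fix the direction of the bifurcations.

\begin{lemma}\label{lm:sign}
For $k\ge2$ and $\rho(\varphi)=\cos k\varphi$, we have $\displaystyle\Theta_k:=\frac1\pi\int_\T d[\rho]^2\cos k\varphi\diff\varphi>0$.
\end{lemma}

\begin{proof}
Let $I_\psi$ be the average of $\e^{iks}$ with the weight that defines $\rho_\psi$. Then $\rho-\rho_\psi=\operatorname{Re}\big(\e^{ik\varphi}(1-I_\psi)\big)$ and $I_{-\psi}=\overline{I_\psi}$. Hence $d[\rho](\varphi)=H(k\varphi)$, where
\[
 H(\vartheta)=\max_{|\psi|\le\pi}\big((1-\operatorname{Re}I_\psi)\cos\vartheta+|\operatorname{Im}I_\psi|\,|\sin\vartheta|\big).
\]
We have $I_0=1$ and $\operatorname{Re}I_\psi<1$ for $\psi\ne0$. So $H(\vartheta)\ge H(\pi-\vartheta)\ge0$ for $|\vartheta|\le\pi/2$, and $H(0)>0=H(\pi)$. As $H$ is continuous,
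$\pi\Theta_k=\int_{-\pi/2}^{\pi/2}\big(H(\vartheta)^2-H(\pi-\vartheta)^2\big)\cos\vartheta\diff\vartheta>0$.
\end{proof}

\subsection{Main theorem}

Define
\begin{equation}\label{eq:b0}
 q_\infty=\Big(\frac2{1-p}\Big)^{\frac p{1+p}},\qquad b_0=\Big(\frac{B}{B+Aq_\infty}\Big)^{1/2}\in(0,1).
\end{equation}

\begin{maintheorem}\label{thm:main}
Under Assumption \ref{as:1}, there are positive constants $\delta_0,\kappa_0,c_1,C_1$, depending only on $\alpha,\beta,\gamma$, such that the following holds whenever $\delta S\ge\delta_0$.
\begin{itemize}
\item[\rm(i)] For $0<\kappa\le\kappa_0/S$ there is a radial equilibrium in which $\theta$ is the indicator function of a disc $\{|x|<Sb(\kappa)\}$. The function $b$ is continuous, with values in $(0,1)$.
\item[\rm(ii)] Let $k$ be any positive integer with
\begin{equation}\label{eq:krange}
 \frac2{1-b_0}\le k^2\le\frac{\kappa_0}{C_1}\,\delta S .
\end{equation}
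Then there are numbers $c_1k^2/(\delta S^2)<\kappa_k<\kappa_k'<C_1k^2/(\delta S^2)$ such that, for every $\kappa\in(\kappa_k,\kappa_k')$, there is an equilibrium in which $\theta$ is the indicator function of $\{re_\varphi:0\le r<Sr_\kappa(\varphi)\}$, with
\[
 r_\kappa(\varphi)=b(\kappa)-\varepsilon_\kappa\cos k\varphi+O(\varepsilon_\kappa^2),\qquad 0<\varepsilon_\kappa\to0\quad\text{as }\kappa\downarrow\kappa_k .
\]
The symmetry group of this equilibrium is the dihedral group of order $2k$. In particular, it is not radial.
\end{itemize}
\end{maintheorem}

For $\alpha=0.95$, $\beta=0.9$ and $\gamma=0.04$, the values used in the computations of \cite{LRH}, one finds $b_0\approx0.40$. The lower bound in \eqref{eq:krange} then allows every $k\ge2$.

\begin{remark}
Some upper bound on $\kappa$ is necessary: for $\kappa>p\delta/(A+B)$ the equilibrium is unique, hence radial. Indeed, $\log z$ is $\delta$-Lipschitz, and $\log(q/Q)=p\log z-(A+B)\log w+\text{const}$. For $\Pi$-almost every pair we have $q(x)\ge Q(x)$ and $q(y)\le Q(y)$, so $(A+B)\kappa|x-y|\le p\delta|x-y|$ and nobody commutes. Then $A\theta q=B(1-\theta)Q$, which forces $q=Q$ and $\theta=B/(A+B)$. So $n$ is a fixed multiple of $z^{p(B-1)/(A+B)}$, and \eqref{eq:z} is a contraction for $\log z$.
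\end{remark}

\section{Bifurcation analysis}\label{sec:bif}

Throughout this section $\delta$ is large, $\kappa\ge0$ is small and $b\in I=[b_0/2,(1+b_0)/2]$. We write $D_b=\{|x|\le b\}$. Unless stated otherwise, the constants $c,C>0$ and those in $O(\cdot)$ depend only on $\alpha,\beta,\gamma$. By $o(1)$ we mean a quantity that tends to zero as $\delta\to\infty$ and $\kappa\to0$, uniformly in $b\in I$ and in the Fourier mode.

\subsection{Asymptotic behaviour of the monocentric equilibrium}

\begin{lemma}\label{lm:profile}
For $b\in I$ there is a unique positive continuous function $z_*$ on $\R^2$ with
\begin{equation}\label{eq:profile}
 z_*=K\ast(\one_{D_b}n_*),\qquad n_*=z_*^p\e^{\lambda|x|}.
\end{equation}
It is radial and $C^1$ in $(x,b,\kappa)$. On $D_b$ we have $c\le z_*\le C$, and $z_*$ differs by $O(\kappa)$ from the solution with $\kappa=0$.
\end{lemma}

\begin{proof}
The map $f\mapsto\log K\ast(\one_{D_b}\e^{pf+\lambda|x|})$ is a contraction of $C(D_b)$ with constant $p$, and it differs by at most $\lambda$ from the map with $\kappa=0$. This gives existence, uniqueness, symmetry and the last claim. Since $\frac13\le K\ast\one_{D_b}\le1$ on $D_b$, evaluating \eqref{eq:profile} at the extrema of $z_*$ on $D_b$ gives $\frac13\le z_*^{1-p}\le\e^\lambda$ there. After the substitution $x=by$, the contraction depends smoothly on $(b,\kappa)$, and so does its fixed point. As $K$ is Lipschitz and smooth away from the origin, \eqref{eq:profile} then gives the $C^1$ regularity.
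\end{proof}

We write radial functions as functions of $r=|x|$. The following lemma is proved in the appendix.

\begin{lemma}\label{lm:limit}
We have $\int_0^b|z_*(r)-1|\diff r=o(1)$ and $z_*(b)^{-p}=q_\infty+o(1)$.
\end{lemma}

The linearisation of \eqref{eq:profile} involves the weight $W=p\,\one_{D_b}n_*/z_*$ and the positive operator $\mathcal Kf=K\ast(Wf)$. Since $\mathcal Kz_*=pz_*$, this operator has norm $p<1$ for the norm $\sup_{D_b}|f/z_*|$. So for a finite signed measure $\omega$ on $D_b$, the only bounded solution of $f=\mathcal Kf+K\ast\omega$ is
\begin{equation}\label{eq:green}
 f(x)=\int G(x,y)\diff\omega(y),\qquad G(\cdot,y)=\sum_{i\ge0}\mathcal K^iK(\cdot-y).
\end{equation}
The kernel $G$ is invariant under simultaneous rotations and reflections of $x$ and $y$.

\begin{lemma}\label{lm:green}
For $x\in\R^2$ and $y\in D_b$ we have $K(x-y)\le G(x,y)\le C\delta^2\e^{-c\delta|x-y|}$.
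\end{lemma}

\begin{proof}
The lower bound is the first term of the series. Let $E(x)=\e^{-a\delta|x-y|}$ with $0<a<1$. We have $E(x')\le E(x)\e^{a\delta|x-x'|}$ and $\int K(x)\e^{a\delta|x|}\diff x=(1-a)^{-2}$. Hence on $D_b$
\[
 \mathcal K(z_*E)\le\big(pz_*+C((1-a)^{-2}-1)\big)E\le\tfrac{1+p}2\,z_*E,
\]
if $a$ is a small enough constant. Since $K(\cdot-y)\le C\delta^2z_*E$ on $D_b$, summing the series gives the upper bound for $x\in D_b$. The identity $G(\cdot,y)=K(\cdot-y)+\mathcal KG(\cdot,y)$ extends it to $\R^2$.
\end{proof}

For integers $m\ge0$ let $G_m(r,s)=\int_{-\pi}^\pi G(re_0,se_\psi)\cos m\psi\diff\psi$, and put
\[
 g_m(r)=b\,n_*(b)\,G_m(r,b),\qquad j_m(r)=\lambda\int_0^bG_m(r,s)\,n_*(s)\,s\diff s .
\]
These are the responses of productivity, in mode $m$, to a displacement of the boundary and to a change of the wage. Differentiating \eqref{eq:profile} with respect to $x_1$ and to $b$, and using \eqref{eq:green}, we find
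\begin{equation}\label{eq:translation}
 z_*'=j_1-g_1,\qquad \partial_bz_*=g_0 .
\end{equation}
For $r\ge0$ and $|\psi|\le\pi$ we have $c(|r-b|+|\psi|)\le|re_0-be_\psi|\le|r-b|+|\psi|$. With Lemma \ref{lm:green} and $0\le1-\cos m\psi\le\min(m^2\psi^2,2)$, this gives
\begin{gather}
 0\le g_0\le C\delta\e^{-c\delta|r-b|},\qquad g_0\ge c\delta\ \text{ for }|r-b|\le1/\delta,\label{eq:g0}\\
 0\le g_0-g_m\le C\min(m^2/\delta^2,1)\,\delta\e^{-c\delta|r-b|},\label{eq:gm}\\
 |j_m|\le j_0\le C\kappa,\qquad |j_m(b)-j_0(b)|\le C\kappa m^2/\delta^2 .\label{eq:jm}
\end{gather}
In particular, by \eqref{eq:translation},
\begin{equation}\label{eq:zprime}
 z_*'=-g_0+O(\kappa+1/\delta).
\end{equation}

We normalise the rents by $q_*(r)=(z_*(r)/z_*(b))^p\e^{A\kappa(r-b)}$ and $Q_*(r)=\e^{-B\kappa(r-b)}$, and set
\[
 M=A\int_0^bq_*\diff r-B\int_b^1Q_*\diff r,\qquad N=A\int_0^bq_*\diff r+Bb .
\]
Since $q_*'=(pz_*'/z_*+A\kappa)q_*$ and $q_*(b)=1$, an integration by parts gives
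\begin{equation}\label{eq:N}
 (A+B)b-A\int_0^bq_*\frac{pz_*'}{z_*}\,r\diff r=N+O(\kappa).
\end{equation}

\begin{lemma}\label{lm:mono}
There is a unique $b=b(\kappa)\in I$ with
\[
 \mathcal B(b,\kappa):=A\int_0^bq_*\,r\diff r-B\int_b^1Q_*\,r\diff r=0 .
\]
It is continuous in $\kappa$, and for this value of $b$
\begin{equation}\label{eq:MN}
 b=b_0+o(1),\qquad N=\frac B{b_0}+o(1),\qquad M=\frac{B(1-b_0)}{b_0}+o(1).
\end{equation}
The function $f_*=\log(q_*/Q_*)$ is positive on $[0,b)$ and negative on $(b,1]$, and $f_*'(b)<0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:limit}, $2\mathcal B=Aq_\infty b^2-B(1-b^2)+o(1)$, and the limit changes sign at $b_0$. By \eqref{eq:translation}, \eqref{eq:zprime} and \eqref{eq:N},
\[
 \partial_b\mathcal B=(A+B)b+A\int_0^bq_*\Big(\frac{pg_0}{z_*}-\frac{p\,(g_0+z_*')(b)}{z_*(b)}\Big)r\diff r+O(\kappa)=N+o(1)>0 .
\]
This gives a unique zero $b=b_0+o(1)$, continuous in $\kappa$. The limits of $M$ and $N$ follow from Lemma \ref{lm:limit} and $Aq_\infty+B=B/b_0^2$.

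For $r\in[0,1]$ let $l(r)=\min(\delta|r-b|,1)$, so that $l(r)\ge|r-b|$. By \eqref{eq:g0} and \eqref{eq:zprime}, $z_*(r)-z_*(b)$ has the sign of $b-r$ and modulus at least $c\,l(r)$. The same holds for $p\log(z_*(r)/z_*(b))$. For small $\kappa$ this term dominates the other term $(A+B)\kappa(r-b)$ of $f_*$. Finally, $z_*'(b)\le-c\delta$ gives $f_*'(b)<0$.
\end{proof}

From now on $b=b(\kappa)$. Lemma \ref{lm:reduction} applies with $z=z_*$, $u=|x|$ and $\Omega=D_b$. For (R3), the two marginals have the same mass on each radius because $\mathcal B=0$, and we couple them radius by radius. This proves part (i) of the main theorem.

\subsection{The functional and its derivative}\label{sec:functional}

Fix $k\ge2$. The subscript $k$ denotes spaces of functions that are even and $2\pi/k$-periodic in $\varphi$. Let
\[
 \mathcal X=C_k([0,1]\times\T)\times C_k(\T)\times\Big\{\rho\in C_k(\T):\int_\T\rho=0\Big\}\times\R,\qquad
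 \mathcal Y=C_k([0,1]\times\T)\times C_k(\T)^2 .
\]
For $v=(Z,\xi,\rho,\ell)\in\mathcal X$, let $h$ be the solution of $h+h''=\rho$ in $C_k(\T)$. It is unique because $k\ge2$, and $\rho\mapsto h$ is bounded into $C^2(\T)$.

The business district will be $\{X(t,\varphi):t_0<t<b+\xi\}$, and the ray $\varphi$ leaves the city at $t_1=\sqrt{1-h'^2}-h$. We parametrise each ray from its focal point by $\sigma\in[0,1]$:
\[
 R=b+\xi+\rho,\quad \hat t=\sigma R-\rho,\quad Y(\sigma,\varphi)=X(\hat t,\varphi),\quad \hat z=z_*(b\sigma)+Z(\sigma,\varphi),\quad \sigma_0=\frac{d[\rho]}R .
\]
The area element is $R^2\sigma\diff\sigma\diff\varphi$, and $\hat t>t_0$ means $\sigma>\sigma_0$. For small $v$ define $\mathcal F=(\mathcal F_1,\mathcal F_2,\mathcal F_3)$, with values in $\mathcal Y$, by
\begin{align*}
 \mathcal F_1(v)&=\hat z-\int_\T\int_{\sigma_0(\varphi')}^1K\big(Y-Y(\sigma',\varphi')\big)\,\big(\hat z^p\e^{\lambda\hat t}R^2\big)(\sigma',\varphi')\,\sigma'\diff\sigma'\diff\varphi',\\
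 \mathcal F_2(v)&=\ell+p\log\frac{\hat z(1,\cdot)}{z_*(b)}+(A+B)\kappa\,\xi,\\
 \mathcal F_3(v)&=A\e^\ell\int_{\sigma_0}^1\Big(\frac{\hat z}{z_*(b)}\Big)^p\e^{A\kappa(\hat t-b)}R^2\sigma\diff\sigma-B\int_{b+\xi}^{t_1}\e^{-B\kappa(t-b)}(t+\rho)\diff t .
\end{align*}
The three equations $\mathcal F_i=0$ express (R1), the equality of the rents on the boundary of the business district, and the balance of wages on each ray. We have $\mathcal F(0)=0$.

Write $\mathcal F=\mathcal F^\flat+\mathcal E$, where $\mathcal F^\flat$ is given by the same formulas with $\sigma_0$ replaced by $0$. Both parts commute with the shift of $\varphi$ by $\pi/k$.

\begin{lemma}\label{lm:taylor}
We have $\mathcal F^\flat(v)=\mathcal Lv+\mathcal R(v)$, with $\mathcal L:\mathcal X\to\mathcal Y$ bounded and linear. The following hold for small $v$, with constants that depend on $\delta$ but not on $\kappa$.
\begin{itemize}
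\item[\rm(a)] On the ball $\norm v\le\varepsilon$, the maps $\mathcal R$ and $\mathcal E$ are Lipschitz with constant $C\varepsilon$.
\item[\rm(b)] $\mathcal R(v)-\mathcal R(-v)=O(\norm v^{5/2})$.
\item[\rm(c)] $\displaystyle\mathcal E(v)=\Big(\tfrac12n_*(0)K(b\sigma e_0)\int_\T d[\rho]^2\diff\varphi,\ \ 0,\ \ -\tfrac12Aq_*(0)\,d[\rho]^2\Big)+O(\norm v^3)$.
\end{itemize}
\end{lemma}

\begin{proof}
Every factor in $\mathcal F^\flat$ is a smooth function of $v$, except the kernel. Its argument is $P+a$, where $P=b\sigma e_\varphi-b\sigma'e_{\varphi'}$, and $a$ is linear in $v$ with $|a|\le C\norm v$. Write
\[
 K(P+a)=K(P)+\nabla K(P)\cdot a+\varpi(P,a).
\]
We have $|\nabla^iK(P)|\le C|P|^{1-i}$ for $i=1,2,3$. Treating the cases $|a|\le|P|/2$ and $|a|>|P|/2$ separately, we get $|\nabla K(P+a)-\nabla K(P)|\le C|a|/|P|$ and
\[
 |\varpi(P,a)-\varpi(P,a')|\le C\,\frac{|a|+|a'|}{|P|}\,|a-a'|,\qquad
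 |\varpi(P,a)-\varpi(P,-a)|\le C\,\frac{|a|^{5/2}}{|P|^{3/2}} .
\]
The functions $|P|^{-1}$ and $|P|^{-3/2}$ have bounded integrals against $\sigma'\diff\sigma'\diff\varphi'$, uniformly in $(\sigma,\varphi)$. This proves (a) for $\mathcal R$. It also proves (b), because the other terms of $\mathcal R$ are either quadratic forms in $v$ or $O(\norm v^3)$.

The components of $\mathcal E$ are integrals over $0<\sigma<\sigma_0$ against $R^2\sigma\diff\sigma$. The integrands are bounded and Lipschitz in $v$, and $\sigma_0$ is Lipschitz in $v$ with $\sigma_0=O(\norm v)$. This proves (a) for $\mathcal E$. On this range the integrands differ by $O(\norm v)$ from their values at $v=0$, $\sigma=0$. Since $\int_0^{\sigma_0}R^2\sigma\diff\sigma=\frac12d[\rho]^2$, we obtain (c).
\end{proof}

To compute $\mathcal L$, put $r=b\sigma$ and
\[
 \dot t=\frac rb(\xi+\rho)-\rho,\qquad \zeta=Z-z_*'(r)\,(\dot t+h),\qquad \eta=\xi+h .
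\]
To first order, $\zeta$ is the change of productivity at the fixed point $re_\varphi$, and $\eta$ is the radial displacement of the boundary. The map $v\mapsto(\zeta,\xi,\rho,\ell)$ is an isomorphism of $\mathcal X$.

\begin{lemma}\label{lm:linear}
The operator $\mathcal L$ is Fredholm of index zero and depends continuously on $\kappa$. Its components are
\begin{align*}
 \mathcal L_1v&=\zeta-\mathcal K\zeta+\lambda K\ast(\one_{D_b}n_*h)-b\,n_*(b)\int_\T K(\cdot-be_\psi)\,\eta(\psi)\diff\psi,\\
 \mathcal L_2v&=\ell+\frac p{z_*(b)}\big(\zeta|_{r=b}+z_*'(b)\,\eta\big)+(A+B)\kappa\,(\eta-h),\\
 \mathcal L_3v&=M\rho+(A+B)b\,(\eta-h)+BQ_*(1)\,h+A\int_0^bq_*\Big(\ell+\frac{p\,(\zeta+z_*'h)}{z_*}\Big)r\diff r .
\end{align*}
\end{lemma}

\begin{proof}
The first variation of $Y$ is $(\dot t+h)e_\varphi+h'e_\varphi^\perp$. That of $R^2\sigma\diff\sigma$ is $(\partial_r(r\dot t)+\rho)\diff r$. That of $\hat z^p\e^{\lambda\hat t}$ is
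\[
 WZ+\lambda n_*\dot t=W\zeta-\lambda n_*h+n_*'\,(\dot t+h).
\]
Take $\phi=K(x-\cdot)$, written in polar coordinates. The first variation of $\iint\phi(Y)\hat z^p\e^{\lambda\hat t}R^2\sigma\diff\sigma\diff\varphi$ contains the term $\iint n_*h'\partial_\varphi\phi\diff r\diff\varphi$, which we integrate by parts. Since $\rho-h''=\partial_r(rh)$, the variation equals
\[
 \int_\T\int_0^b\Big(\partial_r\big(r(\dot t+h)n_*\phi\big)+\phi\,(W\zeta-\lambda n_*h)\,r\Big)\diff r\diff\varphi .
\]
At $r=b$ we have $\dot t+h=\eta$. Moving the evaluation point $x=Y$ adds $z_*'(\dot t+h)$. This gives $\mathcal L_1$, and $\mathcal L_2$ is immediate. In the same way, the two terms of $\mathcal F_3^\flat$ have variations
\[
 A\int_0^b\Big(\partial_r(r\dot t\,q_*)+q_*\rho+q_*\Big(\ell+\frac{p\,(\zeta+z_*'h)}{z_*}\Big)r\Big)\diff r
 \quad\text{and}\quad
 -B\rho\int_b^1Q_*\diff r+Bb\,\xi+BQ_*(1)\,h,
\]
whose sum is $\mathcal L_3v$.

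The map $\rho\mapsto h$ and the integral operators with kernel $K$ are compact, by the Arzel\`a--Ascoli theorem. So, up to a compact operator, $\mathcal L$ is triangular in the variables $\zeta$, $\xi$, $(\rho,\ell)$, with diagonal blocks
\[
 \zeta\mapsto\zeta,\qquad \xi\mapsto f_*'(b)\,\xi,\qquad(\rho,\ell)\mapsto M\rho+\ell .
\]
These are isomorphisms by Lemma \ref{lm:mono}. Continuity in $\kappa$ follows from Lemmas \ref{lm:profile} and \ref{lm:mono}.
\end{proof}

\subsection{The bifurcation condition}

The operator $\mathcal L$ commutes with the projection $P_m$ onto the Fourier mode $\cos m\varphi$, where $\ell$ belongs to mode $0$. Within a mode, we use the same letters for functions and for their coefficients.

In mode $0$ we have $\rho=h=0$. The equations $\mathcal L_1v=\mathcal L_2v=0$ give $\zeta=\eta g_0$ and, by \eqref{eq:zprime}, $\ell=o(1)\eta$. Then $\mathcal L_3v=(N+o(1))\eta$ by \eqref{eq:zprime} and \eqref{eq:N}. So $\mathcal L$ is injective in mode $0$.

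In a mode $m\ge2$ we have $\ell=0$ and $\rho=(1-m^2)h$. By \eqref{eq:green}, $\mathcal L_1v=0$ is equivalent to $\zeta=\eta g_m-hj_m$. In that case \eqref{eq:translation} gives
\[
 \zeta+z_*'h=-z_*'\,(\eta-h)+(g_m-g_1+j_1)\,\eta-j_m\,h .
\]
We insert this in $\mathcal L_3$ and use \eqref{eq:gm}, \eqref{eq:jm}, \eqref{eq:N} and $N-M-BQ_*(1)=O(\kappa)$. In $\mathcal L_2$ we use \eqref{eq:translation}. The result is
\begin{equation}\label{eq:mode}
 \mathcal L_2v=(\Lambda_1-s_m)\,\eta-\Lambda_m\,h,\qquad \mathcal L_3v=N_m\,\eta-M_m\,h,
\end{equation}
where
\begin{gather}
 \Lambda_m=(A+B)\kappa+\frac{p\,j_m(b)}{z_*(b)},\qquad s_m=\frac{p\,(g_1-g_m)(b)}{z_*(b)},\notag\\
 N_m=N+O\big(\kappa+\min(m^2/\delta^2,1)\big),\qquad M_m=m^2M+O(\kappa)>0 .\label{eq:Nm}
\end{gather}
These coefficients are continuous in $\kappa$. Put $\nu_m=N_m/M_m$. Then $\mathcal L$ is injective in mode $m$ if and only if
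\[
 \Delta_m(\kappa):=\Lambda_1-\Lambda_m\nu_m-s_m\ne0 .
\]

\begin{lemma}\label{lm:crossing}
The constants $c_1,C_1,\kappa_0,\delta_0$ can be chosen so that the following holds for $\delta\ge\delta_0$ and $k$ as in \eqref{eq:krange}. There is $\kappa_k\in(c_1k^2/\delta,C_1k^2/\delta)$ such that $\Delta_k(\kappa_k)=0$ and $\Delta_k>0$ on $(\kappa_k,C_1k^2/\delta]$. At $\kappa=\kappa_k$ we have $N_k>0$, $\Lambda_k>0$, and $\Delta_m<0$ for all $m\ge2k$.
\end{lemma}

\begin{proof}
\emph{i) The commuting term.} By \eqref{eq:MN} and \eqref{eq:Nm}, $|\nu_m|\le C/m^2$ and $\nu_m=\frac1{(1-b_0)m^2}+o(1)$. By \eqref{eq:jm}, $(A+B)\kappa\le\Lambda_0\le C\kappa$ and $|\Lambda_m-\Lambda_0|\le C\kappa m^2/\delta^2$. Therefore
\[
 \Delta_m=\Lambda_0\Big(1-\frac1{(1-b_0)m^2}+o(1)\Big)-s_m .
\]
For $m\ge k$ we have $(1-b_0)m^2\ge2$. So, for $\kappa\le\kappa_0$ small and $\delta\ge\delta_0$ large,
\begin{equation}\label{eq:Delta}
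 0.49\,\Lambda_0-s_m\le\Delta_m\le1.01\,\Lambda_0-s_m\qquad(m\ge k).
\end{equation}

\emph{ii) The surface tension.} We have $s_m=\int_{-\pi}^\pi\Gamma(\psi)(\cos\psi-\cos m\psi)\diff\psi$, where $\Gamma(\psi)=bW(b)\,G(be_0,be_\psi)$. By Lemma \ref{lm:green}, $c\delta^2\e^{-\delta|\psi|}\le\Gamma\le C\delta^2\e^{-c\delta|\psi|}$. Hence $\tau=\frac12\int_{-\pi}^\pi\Gamma\psi^2\diff\psi$ lies between $c/\delta$ and $C/\delta$. Taylor's formula gives $s_m=\tau(m^2-1)+O(m^4/\delta^3)$, which together with i) explains \eqref{eq:heuristic}. So there is $c_2>0$ such that
\begin{equation}\label{eq:sm}
 0.99\,\tau(m^2-1)\le s_m\le1.01\,\tau(m^2-1)\qquad(2\le m\le c_2\delta).
\end{equation}
For $m\ge c_2\delta$ and large $\delta$,
\begin{equation}\label{eq:smlarge}
 s_m\ge c\delta^2\int_0^{1/\delta}(1-\cos m\psi)\diff\psi-\tau\ge c'\delta .
\end{equation}

\emph{iii) Conclusion.} By \eqref{eq:Delta} and \eqref{eq:sm}, $c\kappa-Ck^2/\delta\le\Delta_k\le C\kappa-ck^2/\delta$ as long as $k\le c_2\delta$ and $\kappa\le\kappa_0$. Choose $c_1$ small and $C_1$ large so that these bounds give $\Delta_k<0$ at $\kappa=c_1k^2/\delta$ and $\Delta_k>0$ at $\kappa=C_1k^2/\delta$. By \eqref{eq:krange}, both values are at most $\kappa_0$, and $k^2/\delta^2=O(1/\delta)$. So for large $\delta_0$ we have $k\le c_2\delta$, $N_k>0$ and $\Lambda_k>0$.

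Let $\kappa_k$ be the largest zero of $\Delta_k$ between the two values. At $\kappa_k$, \eqref{eq:Delta} and \eqref{eq:sm} give $1.01\Lambda_0\le2.1\,\tau(k^2-1)$. Thus for $2k\le m\le c_2\delta$,
\[
 \Delta_m\le2.1\,\tau(k^2-1)-0.99\,\tau(4k^2-1)<0 .
\]
For $m\ge c_2\delta$, \eqref{eq:smlarge} gives $\Delta_m\le C\kappa_0-c'\delta<0$.
\end{proof}

\subsection{Proof of the main result}

It remains to prove part (ii). We fix $\delta$ and $k$, on which constants may now depend, and take $\kappa$ close to $\kappa_k$.

\begin{theorem}[Direction of the branch]\label{thm:branch}
For every $\kappa>\kappa_k$ close enough to $\kappa_k$, the equation $\mathcal F(v)=0$ has a solution with $\norm v=O(\varepsilon)$ and
\[
 \eta=-\frac{\varepsilon\cos k\varphi}{(k^2-1)\nu_k}+O(\varepsilon^2),\qquad\text{where}\quad
 0<\varepsilon\sim\frac{2M_k}{(k^2-1)\,\nu_k\,Aq_*(0)\,\Theta_k\Lambda_k}\,\Delta_k(\kappa)\quad\text{as }\kappa\downarrow\kappa_k .
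\]
\end{theorem}

\begin{proof}
\emph{i) A bordered operator.} Let $\mathbf e=(0,\cos k\varphi,0)\in\mathcal Y$, and let $\langle v\rangle$ be the coefficient of $\cos k\varphi$ in $\rho$. The operator
\[
 \mathcal A(v,\mu)=(\mathcal Lv-\mu\mathbf e,\ \langle v\rangle),\qquad\mathcal X\times\R\to\mathcal Y\times\R,
\]
is Fredholm of index zero. It preserves Fourier modes, if we assign the last components to mode $k$. We claim that it is injective at $\kappa_k$. In the modes $0,2k,3k,\dots$ this was shown in the previous subsection. In mode $k$, $\langle v\rangle=0$ gives $h=0$. Then \eqref{eq:mode} and $N_k>0$ give $\eta=0$, so $\zeta=0$ and $\mu=0$. Hence $\mathcal A$ is invertible for $\kappa$ near $\kappa_k$, with uniformly bounded inverse.

We read two values of $\mathcal A^{-1}$ from \eqref{eq:mode}. First, $(v_\kappa,\mu_\kappa)=\mathcal A^{-1}(0,1)$ lies in mode $k$, with
\begin{equation}\label{eq:first}
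 h=-\frac1{k^2-1},\qquad\eta=-\frac1{(k^2-1)\nu_k},\qquad\mu_\kappa=-\frac{\Delta_k(\kappa)}{(k^2-1)\nu_k}.
\end{equation}
Second, $\mathcal A^{-1}\big((0,0,\cos k\varphi),0\big)$ has $h=0$, $\eta=1/N_k$ and
\begin{equation}\label{eq:second}
 \mu=\frac{\Lambda_1-s_k}{N_k}=\frac{\Delta_k}{N_k}+\frac{\Lambda_k}{M_k}.
\end{equation}

\emph{ii) Reduction to a scalar equation.} For small $\varepsilon>0$, the system $\mathcal F(v)=\mu\mathbf e$, $\langle v\rangle=\varepsilon$ reads
\[
 (v,\mu)=\varepsilon\,(v_\kappa,\mu_\kappa)-\mathcal A^{-1}\big(\mathcal R(v)+\mathcal E(v),\,0\big).
\]
By Lemma \ref{lm:taylor}(a), the right-hand side is a contraction of a ball of radius $C\varepsilon$. Its fixed point is continuous in $\varepsilon$, and satisfies $v=\varepsilon v_\kappa+O(\varepsilon^2)$ and
\[
 (\mathcal R+\mathcal E)(v)=(\mathcal R+\mathcal E)(\varepsilon v_\kappa)+O(\varepsilon^3).
\]
We must choose $\varepsilon$ so that $\mu=0$.

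\emph{iii) The quadratic term.} Only mode $k$ of $\mathcal R+\mathcal E$ contributes to $\mu$. The shift of $\varphi$ by $\pi/k$ commutes with $\mathcal R$ and reverses the sign of mode $k$. So $P_k\mathcal R(-\varepsilon v_\kappa)=-P_k\mathcal R(\varepsilon v_\kappa)$, and Lemma \ref{lm:taylor}(b) gives $P_k\mathcal R(\varepsilon v_\kappa)=O(\varepsilon^{5/2})$. The first component in Lemma \ref{lm:taylor}(c) does not depend on $\varphi$, so
\[
 P_k\mathcal E(\varepsilon v_\kappa)=-\tfrac12Aq_*(0)\,\Theta_k\,\varepsilon^2\,(0,0,\cos k\varphi)+O(\varepsilon^3).
\]
With \eqref{eq:second} we obtain, uniformly for $\kappa$ near $\kappa_k$,
\begin{equation}\label{eq:reduced}
 \frac\mu\varepsilon=\mu_\kappa+\chi_\kappa\,\varepsilon+O(\varepsilon^{3/2}),\qquad
 \chi_\kappa=\tfrac12Aq_*(0)\,\Theta_k\Big(\frac{\Delta_k}{N_k}+\frac{\Lambda_k}{M_k}\Big).
\end{equation}
By Lemmas \ref{lm:sign} and \ref{lm:crossing}, $\chi_{\kappa_k}>0$. By \eqref{eq:first}, $\mu_\kappa$ is negative for $\kappa>\kappa_k$ and tends to zero as $\kappa\downarrow\kappa_k$. So for $\kappa>\kappa_k$ close to $\kappa_k$, the right-hand side of \eqref{eq:reduced} is negative at $\varepsilon=|\mu_\kappa|/(2\chi_\kappa)$ and positive at $\varepsilon=2|\mu_\kappa|/\chi_\kappa$. It vanishes in between, and \eqref{eq:reduced} shows that $\varepsilon\sim|\mu_\kappa|/\chi_\kappa$ at any such zero.
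\end{proof}

The amplitude is thus proportional to $\Delta_k$, rather than to $\sqrt{\Delta_k}$ as in a smooth pitchfork.

\begin{proof}[Proof of Main Theorem \ref{thm:main}{\rm(ii)}]
Let $v$ be the solution from Theorem \ref{thm:branch}, let $u$ be given by \eqref{eq:rays}, and put
\[
 \Omega=\{X(t,\varphi):t_0(\varphi)<t<b+\xi(\varphi)\}.
\]
We check the conditions of Lemma \ref{lm:reduction}.

\emph{Condition {\rm(R1)}.} By Lemma \ref{lm:rays} we can define $n$ on $\Omega$ by $n(Y)=\hat z^p\e^{\lambda\hat t}$. Set $z=K\ast(\one_\Omega n)$, a positive $C^1$ function. After a change of variables, $\mathcal F_1=0$ says that $z(Y)=\hat z$. Since $u(Y)=\hat t$ for $\sigma>\sigma_0$, we get $n=z^p\e^{\lambda u}$ on $\Omega$.

\emph{Condition {\rm(R2)}.} Set $q=\e^\ell(z/z_*(b))^p\e^{A\kappa(u-b)}$, $Q=\e^{-B\kappa(u-b)}$ and $f=\log(q/Q)$. The sets $\Omega$ and $D_b$ differ by area $O(\varepsilon)$, and $n-n_*=O(\varepsilon)$ on their intersection. As $K$ and $\nabla K$ are bounded, $z-z_*=O(\varepsilon)$ in $C^1(D)$. Also $u-|x|=O(\varepsilon)$, and Lemma \ref{lm:rays} gives $\nabla u=x/|x|+O(\varepsilon)$ for $|x|\ge b/2$. So $f-f_*=O(\varepsilon)$ uniformly on $D$, and in $C^1$ for $|x|\ge b/2$.

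By Lemma \ref{lm:mono}, there is then a thin annulus around $|x|=b$, independent of $\kappa$ near $\kappa_k$, such that $f>0$ on its inner side and $f<0$ on its outer side. Within the annulus, $f$ decreases strictly along each ray and along each radius. By $\mathcal F_2=0$, $f$ vanishes at $X(b+\xi(\varphi),\varphi)$. Hence $\Omega=\{f>0\}$ up to a null set, which gives (R2).

\emph{Condition {\rm(R3)}.} By $\mathcal F_3=0$, on each ray the measures
\[
 Aq\,(t+\rho)\diff t\ \text{ on }(t_0,b+\xi)\qquad\text{and}\qquad BQ\,(t+\rho)\diff t\ \text{ on }(b+\xi,t_1)
\]
have the same mass. Take their product, divide it by this mass, push it forward by $X(\cdot,\varphi)$ in both variables, and integrate over $\varphi$. By Lemma \ref{lm:rays}, the resulting measure $\tilde\Pi$ has the required marginals. It is carried by pairs $x=X(t,\varphi)$, $y=X(t',\varphi)$ with $t_0<t<t'$, and for these $u(y)-u(x)=t'-t=|x-y|$.

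Lemma \ref{lm:reduction} now gives an equilibrium. Since $f$ decreases along radii in the annulus, $\{f>0\}=\{re_\varphi:0\le r<r_\kappa(\varphi)\}$ for a continuous function $r_\kappa$. The boundary point $X(b+\xi(\varphi),\varphi)$ has modulus $b+\eta(\varphi)+O(\varepsilon^2)$ and argument $\varphi+O(\varepsilon)$. This gives the expansion of $r_\kappa$, with $\varepsilon_\kappa=\varepsilon/((k^2-1)\nu_k)$. By construction the equilibrium is invariant under the dihedral group of order $2k$. It has no further symmetry, because the $k$-th Fourier coefficient of $r_\kappa$ is not zero. Undoing the rescaling to $S=1$ completes the proof.
\end{proof}

\section{Perspectives}\label{sec:persp}

The theorem shows that rotational symmetry is a real restriction in the model of \cite{LRH}, but it is local in $\kappa$. We do not estimate the length of the intervals $(\kappa_k,\kappa_k')$, and we have not computed $\delta_0$. It would be interesting to continue the branches and to see whether the lobes detach into separate employment centres. Such centres cannot appear in a radial equilibrium, where every secondary business district is a full ring.

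We have also not studied stability. The change of sign of $\Delta_k$ suggests that, beyond the first bifurcation, natural adjustment processes drive a slightly asymmetric city away from the monocentric equilibrium. Computations restricted to radial allocations could not detect this.

\appendix
\section{Productivity at the edge of the business district}

\begin{proof}[Proof of Lemma \ref{lm:limit}]
By Lemma \ref{lm:profile} we may take $\kappa=0$. We use \eqref{eq:translation} and \eqref{eq:g0}, whose proofs do not rely on the present lemma. They give $|z_*'|=|g_1|\le g_0\le C\delta\e^{-c\delta|r-b|}$. So $z_*(r)=z_*(0)+O(\e^{-c\delta(b-r)})$ for $r\le b$. Evaluating \eqref{eq:profile} at the origin gives $z_*(0)=z_*(0)^p+o(1)$. Since $c\le z_*(0)\le C$, it follows that $z_*(0)=1+o(1)$. This proves the first claim.

For the second claim we compute $J=\int_{D_b}z_*^p\,x\cdot\nabla z_*\diff x$ in two ways, as in Pohozaev's identity. By the divergence theorem and the first claim,
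\[
 J=\frac2{1+p}\Big(\pi b^2z_*(b)^{1+p}-\int_{D_b}z_*^{1+p}\diff x\Big)=\frac{2\pi b^2}{1+p}\big(z_*(b)^{1+p}-1\big)+o(1).
\]
On the other hand, we insert \eqref{eq:profile} and symmetrise in $x$ and $y$:
\[
 J=\frac12\iint_{D_b\times D_b}(x-y)\cdot\nabla K(x-y)\,z_*(x)^pz_*(y)^p\diff x\diff y .
\]
The kernel $-\frac12x\cdot\nabla K(x)=\frac12\delta|x|K(x)$ is a probability density that concentrates at the origin as $\delta\to\infty$. Hence $J=-\pi b^2+o(1)$. Comparing the two expressions gives $z_*(b)^{1+p}=\frac{1-p}2+o(1)$, which is the second claim.
\end{proof}

\end{document}
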